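\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\U}{\mathsf U}
\newcommand{\V}{\mathsf V}
\newcommand{\W}{\mathsf W}
\newcommand{\Y}{\mathsf Y}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}
\numberwithin{equation}{section}

\begin{document}

\title{The comparison property beyond dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable group $G$ act on a compact Hausdorff space $X$. A closed set $\A$ is \emph{subequivalent} to an open set $\B$ if $\A$ is covered by finitely many open sets which have pairwise disjoint translates inside $\B$. The action \emph{admits comparison} if this relation is forced by a strict inequality under all invariant measures. Downarowicz and Zhang proved comparison for subexponential groups acting on zero-dimensional spaces. We remove the assumption on the space: every action of a subexponential group on a compact Hausdorff space admits comparison. In dimension zero, where Glasner and Liu have established comparison for all amenable groups, we prove a stronger statement which they left open: the type semigroup of every amenable action, minimal or not, is almost unperforated. We deduce comparison for all minimal amenable actions on finite-dimensional compact metrizable spaces. For amenable groups of exponential growth acting on arbitrary compact spaces the problem remains open.
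\end{abstract}

\maketitle

\section{Introduction}

Comparison asks whether a set which is smaller than another one for every invariant measure can be cut into pieces and moved into it by the acting group. For minimal homeomorphisms of the Cantor set this is a lemma of Glasner and Weiss \cite{GW}. For general actions the property was studied by Kerr \cite{K} and by Kerr and Szab\'o \cite{KS}, who showed that it governs the existence of dynamical tilings and, through them, the regularity of crossed products.

Our starting point is the theorem of Downarowicz and Zhang \cite{DZ,DZ2}: every action of a subexponential group on a zero-dimensional compact metric space admits comparison. It has two hypotheses, one on growth and one on dimension. The first has recently been removed by Glasner and Liu \cite{GL}, who proved comparison for all zero-dimensional actions of countable amenable groups. Their key result is the implication $3a\le 2b\Rightarrow a\le b$ in the clopen type semigroup. Elek and Tim\'ar \cite{ET} and Liu, Ma and Wu \cite{LMW} extended their method to amenable ample groupoids. The full family of implications $(n+1)a\le nb\Rightarrow a\le b$, called \emph{almost unperforation}, is obtained in these papers under minimality, and in \cite{LMW} also under supramenability. Glasner and Liu leave open whether minimality can be dropped. Borel and measurable results of this kind are given in \cite{BBW}. For non-amenable actions comparison can fail \cite{BP}.

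Much less is known about the hypothesis on dimension. Free actions of amenable groups on finite-dimensional spaces reduce to the zero-dimensional case \cite{KS,GL}. On arbitrary compact metrizable spaces, Naryshkin \cite{N} proved comparison for minimal actions of finitely generated groups of polynomial growth, and Gardella, Geffen, Kranz and Naryshkin \cite{GGKN} proved it for minimal amenable actions of many non-amenable groups. Whether all free minimal amenable actions admit comparison is Problem XXXIII in \cite{STW}. The difficulty is that on a connected space a matching cannot be built by a sequence of discrete choices: each choice has a boundary, and in infinite dimension these boundaries cannot be removed by induction.

The main result of this paper, Theorem \ref{main}, has two parts. The first says that \emph{every action of a subexponential group on a compact Hausdorff space admits comparison and is almost unperforated}. Nothing is assumed about dimension, minimality or freeness, so this contains both the theorem of Downarowicz and Zhang and that of Naryshkin. The second says that \emph{every amenable action of a countable group on a zero-dimensional compact Hausdorff space admits comparison and is almost unperforated}. This answers the question left in \cite{GL}, and the proof does not use the results of that paper. In section \ref{fd} we deduce that \emph{every minimal amenable action on a finite-dimensional compact metrizable space admits comparison}, which settles the finite-dimensional case of Problem XXXIII, even without freeness.

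Our tool is a \emph{flow}, that is, a continuous fractional matching. In section \ref{flows} we show that, for an amenable action, a flow whose support has no short cycles can be rounded to a subequivalence. It then remains to remove short cycles. In dimension zero we cancel them one by one. In general we let the points of $\B$ carry prices, and we distort the price seen along each group element by a M\"obius transformation. These transformations generate a free group. A short cycle in the support of the equilibrium flow would produce an approximate fixed point of a short word in that group, and we arrange that there are none.

Several ingredients are borrowed. Cancelling cycles in fractional matchings is classical, and was used in the measurable setting in \cite{BKS}. Using amenability to orient a forest goes back to Adams \cite{Ad}. Prices for assignment problems come from \cite{Be}, and markets with nonlinear transfers from \cite{DG,GKW}. Our bound on the prices is a fractional version of the growth argument of \cite{DZ}, and Lemma \ref{greedy} is a fractional version of the greedy argument in the same paper.

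We have not been able to prove the statement one would most like to have, that all amenable actions on all compact spaces admit comparison. The last section contains an application to tilings and a description of what is missing.

\section{Preliminaries}

Throughout, $G$ is a countable group with unity $e$, acting by homeomorphisms on a nonempty compact Hausdorff space $X$. Subsets of $X$ are written in sans serif font. By $\M_G(X)$ we denote the weak-star compact, possibly empty, set of invariant regular Borel probability measures. We write $t^+=\max\{t,0\}$.

\subsection{Amenable actions}

\begin{defn}\label{amen}
The action is \emph{amenable} if for every finite $K\subset G$ and $\tau>0$ there are a finite set $D\subset G$ and probability vectors $m_x$ on $G$ \textup($x\in X$\textup), supported by $D$ and depending continuously on $x$, such that
\[
\sum_{d\in G}|m_{gx}(gd)-m_x(d)|<\tau\qquad(g\in K,\ x\in X).
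\]
\end{defn}

This is the usual topological amenability, see \cite[Section 4.3]{BO}. Every action of an amenable group is amenable: take for $m_x$ the uniform distribution on a F\o lner set. If the action on $X$ is amenable, then so is every action admitting a continuous equivariant map to $X$, and so is the product action of $G\times\z_m$ on $X\times\z_m$, where $\z_m=\z/m\z$.

\subsection{Subexponential groups}

\begin{defn}
The group $G$ is \emph{subexponential} if $|Q^n|^{1/n}\to1$ for every nonempty finite $Q\subset G$.
\end{defn}

Equivalently, all finitely generated subgroups of $G$ have subexponential growth. Such groups are amenable. They include the virtually nilpotent groups and the groups of intermediate growth.

\section{The comparison property}

\begin{defn}\label{defcom}
Let $\A\subset X$ be closed and $\B\subset X$ open, and let $p,q\ge1$ be integers. We write $p\A\preccurlyeq q\B$ if there are finitely many open sets $\U_i$ and elements $g_i\in G$ such that
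\[
\sum_i\one_{\U_i}\ge p\one_\A\qquad\text{and}\qquad\sum_i\one_{g_i\U_i}\le q\one_\B .
\]
For $p=q=1$ we write $\A\preccurlyeq\B$ and call $\A$ \emph{subequivalent} to $\B$.
\begin{enumerate}
\item The action \emph{admits comparison} if $\A\preccurlyeq\B$ whenever $G\B=X$ and $\mu(\A)<\mu(\B)$ for all $\mu\in\M_G(X)$.
\item The action is \emph{almost unperforated} if, for every $n\ge1$, $(n+1)\A\preccurlyeq n\B$ implies $\A\preccurlyeq\B$.
\end{enumerate}
\end{defn}

\begin{rem}
If $G$ is amenable, the condition $G\B=X$ in (1) is redundant, because a nonempty closed invariant set disjoint from $\B$ would carry an invariant measure. If the action is minimal, the condition says that $\B\ne\emptyset$. In both cases (1) implies comparison in the sense of \cite{K}. If $X$ is zero-dimensional and $\A$ is clopen, the sets $\U_i$ witnessing $\A\preccurlyeq\B$ can be shrunk to a clopen partition of $\A$, so we recover the notion of \cite{DZ}.
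\end{rem}

\begin{rem}\label{type}
For zero-dimensional $X$, any two elements $a,b$ of the \emph{clopen type semigroup} are represented by clopen subsets $\A,\B$ of $X\times\z_m$ for some $m$. The inequality $pa\le qb$ means exactly that $p\A\preccurlyeq q\B$ for the action of $G\times\z_m$. So the semigroup is almost unperforated as soon as all these product actions are.
\end{rem}

\section{Flow interpretation of the comparison property}\label{flows}

\subsection{Passing from measures to flows}

\begin{defn}
A \emph{flow} with \emph{labels} in a nonempty finite set $K\subset G$ is a continuous function $f:K\times X\to[0,\infty)$. We think of $f(g,x)$ as mass sent from $x$ to $gx$, and we put
\[
\out f(x)=\sum_{g\in K}f(g,x),\qquad \inn f(y)=\sum_{g\in K}f(g,g^{-1}y).
\]
We call $f$ a \emph{flow from $\A$ to $\B$} if $\out f>1$ on $\A$ and $\inn f\le\one_\B$ on $X$.
\end{defn}

In this subsection $\A$ is closed, $\B$ is open, and the action is arbitrary. The arguments are standard.

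\begin{lem}\label{test}
If $\mu(\A)<\mu(\B)$ for all $\mu\in\M_G(X)$, then there are $\lambda>1$ and continuous functions $a,b:X\to[0,1]$ with $\one_\A\le a$, $b\le\one_\B$ and
\[
\lambda\int a\,d\mu<\int b\,d\mu\qquad(\mu\in\M_G(X)).
\]
If $G\B=X$, we may also require that the translates of $\{b>0\}$ cover $X$.
\end{lem}

\begin{proof}
By regularity and Urysohn's lemma, each $\mu$ has its own triple $(\lambda,a,b)$, and this triple works in a neighborhood of $\mu$. Choose a finite subcover of $\M_G(X)$ and take the minimum of the numbers $\lambda$, the minimum of the functions $a$ and the maximum of the functions $b$. If $G\B=X$, then the translates of some compact subset of $\B$ cover $X$, and we increase $b$ so that it is positive on this subset.
\end{proof}

\begin{prop}\label{exists}
There is a flow from $\A$ to $\B$ in each of the following cases:
\begin{enumerate}
\item $(n+1)\A\preccurlyeq n\B$ for some $n\ge1$;
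\item $G\B=X$ and $\mu(\A)<\mu(\B)$ for all $\mu\in\M_G(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\U_i,g_i$ be as in Definition \ref{defcom}. By compactness of $\A$ there are continuous functions $0\le u_i\le\one_{\U_i}$ with $\sum_iu_i\ge n+1$ on $\A$. Put $f(g,x)=\frac1n\sum_{i:\,g_i=g}u_i(x)$.

(2) For nonnegative continuous functions write $a\rightsquigarrow b$ if some flow $f$ satisfies $\out f\ge a$ and $\inn f\le b$. This relation is compatible with sums and positive multiples. It holds when $a\le b$, and when $b=a\circ g$ for some $g\in G$. It is also transitive. Indeed, if $\inn f\le\out f'$, put
\[
f''(k,x)=\sum_{g'g=k}f(g,x)\,\frac{f'(g',gx)}{\out f'(gx)},
\]
where a term with zero denominator is read as $0$. Each term is bounded by $f(g,x)\le\out f'(gx)$, so it is continuous, and we have $\out f''=\out f$ and $\inn f''\le\inn f'$.

Take $\lambda,a,b$ from Lemma \ref{test}. Let $N\subset C(X,\mathbb R)$ be the linear span of the functions $h\circ g-h$. The set $b-\lambda a-N$ contains a strictly positive function. Otherwise the Hahn--Banach theorem would separate it from the open cone of such functions and give $\mu\in\M_G(X)$ with $\int(b-\lambda a)\,d\mu\le0$. So there are finitely many $h_i\in C(X,\mathbb R)$ and $g_i\in G$ with
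\[
\lambda a+\sum_ih_i\circ g_i\le b+\sum_ih_i .
\]
After adding constants we may assume that $h_i\ge0$. With $u=\sum_ih_i$ we get $\lambda a+u\rightsquigarrow b+u$, and by induction $n\lambda a+u\rightsquigarrow nb+u$ for all $n$. Since $u$ is dominated by a finite sum of translates of $b$, we have $u\rightsquigarrow kb$ for some $k$. Hence $\frac{n\lambda}{n+k}\,a\rightsquigarrow b$, and the coefficient exceeds $1$ for large $n$.
\end{proof}

\subsection{Passing from flows to subequivalence}

With a flow $f$ we associate a bipartite multigraph $\Gamma(f)$. Its left and right vertex sets are two copies of $X$. Its edges are the pairs $(g,x)$ with $f(g,x)>0$, and the edge $(g,x)$ joins the left vertex $x$ to the right vertex $gx$. Two parallel edges count as a cycle of length $2$. Different edges at one vertex have different labels.

A \emph{name} of length $2\ell$ is a sequence $(g_1,k_1,\dots,g_\ell,k_\ell)$ of labels in which cyclically consecutive terms are different. Given a name and a point $x$, put
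\begin{equation}\label{walk}
x_1=x,\quad x_{i+1}=k_i^{-1}g_ix_i,\quad e_i(x)=(g_i,x_i),\quad e_i'(x)=(k_i,x_{i+1})
\end{equation}
for $1\le i\le\ell$. If $x_{\ell+1}=x$ and all $e_i(x),e'_i(x)$ are edges of $\Gamma(f)$, then they form a closed walk without backtracking. Such a walk either is a cycle or contains a shorter cycle. Every cycle of $\Gamma(f)$ arises in this way.

\begin{lem}\label{round}
Suppose that the action is amenable. For every nonempty finite $K\subset G$ and $\eps>0$ there is $R$ with the following property. Let $f$ be a flow with labels in $K$ such that $\inn f\le1$ and $\Gamma(f)$ has no cycles of length at most $R$. Then there are open sets $\U_g$ \textup($g\in K$\textup) which cover $\{\out f\ge1+\eps\}$ and such that the sets $g\U_g$ are pairwise disjoint subsets of $\{\inn f>0\}$.
\end{lem}

\begin{proof}
Put $\tau=\eps/(2|K|)$, take $D$ and $m_x$ from Definition \ref{amen}, and let $R=2|D|$. Let $E=\{(g,d)\in K\times D:gd\in D\}$.

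For $z\in X$ consider the bipartite graph on two copies of $D$ in which $(g,d)\in E$ joins $d$ to $gd$ whenever $f(g,dz)>0$. A cycle in this graph has length at most $R$, and the map $d\mapsto dz$ would send it to a closed walk without backtracking in $\Gamma(f)$. So the graph is a forest. Choose a root in each component and charge every edge to its end farther from the root. Then each vertex is charged at most once. Moreover, for all $z'$ close enough to $z$, every pair $(g,d)\in E$ with $f(g,dz')\ge\tau$ is an edge of this forest.

We combine the indicator functions of ``charged to the left end'' and ``charged to the right end'' by a partition of unity on $X$. This gives continuous functions $\alpha,\omega:E\times X\to[0,1]$, which we extend by zero outside $E$, such that for all $d$ and $z$
\begin{equation}\label{local}
\sum_{g\in K}\alpha(g,d;z)\le1,\qquad\sum_{g\in K}\omega(g,g^{-1}d;z)\le1,
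\end{equation}
and such that $\alpha(g,d;z)+\omega(g,d;z)=1$ whenever $(g,d)\in E$ and $f(g,dz)\ge\tau$.

Now let $w(g,d;x)=\min\{m_x(d),m_{gx}(gd)\}$. This vanishes unless $(g,d)\in E$, and $\sum_dw(g,d;x)\ge1-\tau$. Define two flows by
\begin{align*}
\bar\alpha(g,x)&=\sum_dw(g,d;x)\,\alpha(g,d;d^{-1}x),\\
\bar\omega(g,x)&=\sum_dw(g,d;x)\,\omega(g,d;d^{-1}x).
\end{align*}
The bound $w(g,d;x)\le m_x(d)$ and \eqref{local} give $\out\bar\alpha\le1$. Using the other bound on $w$ and substituting $c=gd$, we get
\[
\inn\bar\omega(y)\le\sum_cm_y(c)\sum_{g\in K}\omega(g,g^{-1}c;c^{-1}y)\le1 .
\]
Finally, $\bar\alpha(g,x)+\bar\omega(g,x)\ge1-\tau$ whenever $f(g,x)\ge\tau$.

Put
\[
\U_g=\{x:f(g,x)+\bar\omega(g,x)>1\}.
\]
These sets are open. Since $\bar\omega\le1$, we have $f(g,\cdot)>0$ on $\U_g$, so $g\U_g\subset\{\inn f>0\}$. Since $\inn(f+\bar\omega)\le2$, no point lies in two of the sets $g\U_g$. Suppose that $x$ lies in no $\U_g$. For each $g$, either $f(g,x)<\tau$, or
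\[
f(g,x)\le1-\bar\omega(g,x)\le\bar\alpha(g,x)+\tau .
\]
Summing over $g$ gives $\out f(x)\le1+|K|\tau<1+\eps$.
\end{proof}

\section{Comparison in dimension zero and for subexponential groups}

By Lemma \ref{round}, our task is to modify a flow so that it has no short cycles. The labels must stay the same, because $R$ depends on them.

\begin{defn}
We say that the action \emph{admits removal of cycles} if for every flow $f$ and all $R,\delta>0$ there is a flow $f'$ with the same set of labels such that $\inn f'\le\inn f$, $\out f'\ge\out f-\delta$, and $\Gamma(f')$ has no cycles of length at most $R$.
\end{defn}

\subsection{Cancelling cycles}

For a non-free action, a cycle may be a limit of walks which do not close up. This is why the proof below includes a smoothing step.

\begin{lem}\label{zero}
Every action on a zero-dimensional compact Hausdorff space admits removal of cycles.
\end{lem}

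\begin{proof}
Every flow is a uniform limit of smaller, locally constant flows. By induction on $\ell$ it therefore suffices to prove the following. Let $f$ be locally constant, let $\Gamma(f)$ have no cycles shorter than $2\ell$, and let $\delta>0$. Then there is a locally constant flow $f'$ with $\Gamma(f')\subset\Gamma(f)$, $\inn f'=\inn f$ and $|\out f'-\out f|\le\delta$, such that $\Gamma(f')$ has no cycles of length $2\ell$.

Fix a name of length $2\ell$, use the notation \eqref{walk}, and let $w=k_\ell^{-1}g_\ell\cdots k_1^{-1}g_1$, so that $x_{\ell+1}=wx$. The set of points $x$ such that $wx=x$ and all $e_i(x),e_i'(x)$ are edges of $\Gamma(f)$ is compact. For such a point the closed walk is a cycle, so its $2\ell$ edges are distinct. Hence this compact set is covered by finitely many clopen sets $\V$ for which the $2\ell$ sets $e_i(\V),e_i'(\V)\subset K\times X$ are pairwise disjoint. Doing this for all names, we obtain a finite list of pairs (name, $\V$). Let $\eta>0$ be such that $\eta$ times the length of the list is at most $\delta$. We treat the pairs one at a time, and denote the current flow again by $f$.

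Given a pair, let $\xi(x)=\min_if(e_i(x))$ if $x\in\V$ and all $e_i(x),e_i'(x)$ are edges of the current graph, and let $\xi(x)=0$ otherwise. Put
\[
\tilde\xi(x)=\min_{j\in\z}\bigl(\xi(w^jx)+\eta|j|\bigr).
\]
Only boundedly many $j$ matter, so $\tilde\xi$ is locally constant. We have $0\le\tilde\xi\le\xi$ and $|\tilde\xi(wx)-\tilde\xi(x)|\le\eta$, and $\tilde\xi(x)=\xi(x)$ if $wx=x$. For all $x\in\V$ and all $i$, subtract $\tilde\xi(x)$ from $f(e_i(x))$ and add it to $f(e_i'(x))$.

By the choice of $\V$, each value of $f$ is changed at most once. The result is thus a nonnegative, locally constant flow, and it has no new edges. The edges $e_i(x)$ and $e_i'(x)$ have the same right end, so $\inn f$ is unchanged. At the left ends the changes telescope, and $\out f(x)$ changes by $\tilde\xi(w^{-1}x)-\tilde\xi(x)$, which is at most $\eta$ in absolute value. If a cycle with the given name started at $x\in\V$, then $\tilde\xi(x)=\xi(x)$, so one of its edges $e_i(x)$ has disappeared. Edges never reappear, so at the end of the list no cycle of length $2\ell$ is left.
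\end{proof}

\begin{rem}
On a connected space one cannot remove cycles by passing to a subgraph. Let $\{e,g\}$ act trivially on $[0,1]$, and let $f(e,x)=x$, $f(g,x)=1-x$. If $\Gamma(f')\subset\Gamma(f)$ and $\out f'>0$, then by connectedness $\Gamma(f')$ has a pair of parallel edges. In the next subsection we therefore build a new flow, using only $K$, $\out f$ and $\inn f$.
\end{rem}

\subsection{Equilibrium prices}

We first construct the functions which distort the prices. Indices in a name of length $2\ell$ are read modulo $\ell$.

\begin{lem}\label{mobius}
Let $K$ be a finite set and let $L,R>0$. There are $\kappa>0$ and increasing smooth functions $\varphi_g:[0,L]\to\mathbb R$ \textup($g\in K$\textup) with $|\varphi_g(s)-s|\le1$, such that for every name $(g_1,k_1,\dots,g_\ell,k_\ell)$ with $2\ell\le R$ and all $s_1,\dots,s_\ell\in[0,L]$,
\[
\max_i|\varphi_{k_i}(s_i)-\varphi_{g_{i+1}}(s_{i+1})|\ge\kappa .
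\]
\end{lem}

\begin{proof}
Assign distinct integers $j(g)$ to the elements of $K$ and let
\[
P_g(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}^{j(g)}\begin{pmatrix}1&0\\t&1\end{pmatrix}\begin{pmatrix}1&t\\0&1\end{pmatrix}^{-j(g)}.
\]
For $t=2$ the two triangular matrices freely generate a free group \cite{Sa}, hence so do the matrices $P_g(2)$. With a name we associate the matrix
\[
(w_{ij})=\bigl(P_{g_1}^{-1}P_{k_\ell}\bigr)\cdots\bigl(P_{g_3}^{-1}P_{k_2}\bigr)\bigl(P_{g_2}^{-1}P_{k_1}\bigr),
\]
whose entries are polynomials in $t$. This word is reduced, so for $t=2$ the matrix has infinite order and is not $\pm I$. Therefore
\[
w_{21}s^2+(w_{22}-w_{11})s-w_{12}
\]
is a nonzero polynomial in $(s,t)$. It vanishes whenever the M\"obius transformation of $(w_{ij})$ fixes $s$.

Write the product of these polynomials, over all names with $2\ell\le R$, as $t^m\bigl(\Pi_0(s)+t\,\Pi_1(s,t)\bigr)$ with $\Pi_0\ne0$. Choose a compact interval $J$, of length $|J|>0$, on which $\Pi_0$ has no zeros. Let $\psi_g$ be the M\"obius transformation of $P_g(t)$. Since $P_g(0)=I$, we can fix $t>0$ so small that the product has no zeros for $s\in J$, and that on $J$ each $\psi_g$ is smooth, increasing and satisfies $|\psi_g(s)-s|\le|J|/L$.

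If $s_i\in J$ and $\psi_{k_i}(s_i)=\psi_{g_{i+1}}(s_{i+1})$ for all $i$, then $(w_{ij})$ fixes $s_1$, which is impossible. Let $\varphi_g$ be the conjugate of $\psi_g$ by the increasing affine map which sends $J$ onto $[0,L]$. The maximum in the statement is then positive everywhere, and $\kappa$ exists by compactness.
\end{proof}

\begin{lem}\label{key}
Every action of a subexponential group on a compact Hausdorff space admits removal of cycles.
\end{lem}

\begin{proof}
Let $f$ have labels in $K$ and let $R,\delta>0$. Put $b=\inn f$ and $a=\lambda^{-2}\out f$, where $\lambda>1$ is so close to $1$ that $a\ge\out f-\delta/2$. Mass which leaves a finite set $C$ arrives in $KC$, so
\begin{equation}\label{hall}
\lambda^2\sum_{h\in C}a(hx)\le\sum_{y\in KC}b(yx)\qquad(x\in X,\ C\subset G\text{ finite}).
\end{equation}
Let $\beta=\delta/(2|K|)$, $M=1+\max a$ and $Q=KK^{-1}$. Note that $e\in Q$. Since $G$ is subexponential, there is $n\ge1$ with
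\begin{equation}\label{growth}
\lambda^n\beta>M|K||Q^n|.
\end{equation}
Put $L=6n$, take $\varphi_g$ and $\kappa$ from Lemma \ref{mobius}, and choose $T>0$ so large that
\begin{equation}\label{T}
\frac{2M|K|}{\beta}\exp(-T)\le1-\frac1\lambda\qquad\text{and}\qquad M\exp(-T\kappa)\le\beta .
\end{equation}

Fix $x\in X$. A \emph{price vector} is a function $v:G\to[0,L]$. At these prices each $h\in G$ divides the mass $a(hx)$ among the sites $gh$ ($g\in K$), sending
\[
F_v(g,h)=a(hx)\,\frac{\exp\bigl(-T\varphi_g(v(gh))\bigr)}{\sum_{k\in K}\exp\bigl(-T\varphi_k(v(kh))\bigr)}
\]
to $gh$. The site $y\in G$ then receives the load $\Lambda_v(y)=\sum_{g\in K}F_v(g,g^{-1}y)$. Let $\chi(t)=L\min\{1,t^+/\beta\}$. We call $v$ an \emph{equilibrium at $x$} if
\begin{equation}\label{eq}
v(y)=\chi\bigl(\Lambda_v(y)-b(yx)\bigr)\qquad(y\in G).
\end{equation}
The right hand side defines a continuous self-map of the compact convex set $[0,L]^G$, so an equilibrium exists by the Schauder--Tychonoff theorem.

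\smallskip
\emph{Step 1: an equilibrium does not take the value $L$.}
Suppose that $v(y_0)=L$. For $0\le j\le n$ let
\[
S_j=\{y\in Q^jy_0:v(y)\ge L-3j\},\qquad\sigma_j=\sum_{y\in S_j}\Lambda_v(y).
\]
On $S_j$ we have $v\ge L/2$, so \eqref{eq} gives $\Lambda_v(y)\ge b(yx)+\beta/2$. In particular $|S_j|\le2\sigma_j/\beta$. Also $\sigma_0\ge\beta$.

For $j<n$ let $C$ be the set of all $h\in K^{-1}S_j$ such that $v\ge L-3j-3$ on $Kh$. Then $KC\subset S_{j+1}$. If $gh\in S_j$ and $h\notin C$, there is $k\in K$ with $v(kh)<v(gh)-3$. Then $\varphi_g(v(gh))-\varphi_k(v(kh))>1$, and so $F_v(g,h)\le M\exp(-T)$. By \eqref{hall} and \eqref{T},
\[
\sigma_j\le\sum_{h\in C}a(hx)+|K||S_j|M\exp(-T)\le\lambda^{-2}\sigma_{j+1}+\Bigl(1-\frac1\lambda\Bigr)\sigma_j .
\]
Thus $\sigma_{j+1}\ge\lambda\sigma_j$, and $\sigma_n\ge\lambda^n\beta$. But every load is at most $M|K|$, so $\sigma_n\le M|K||Q^n|$. This contradicts \eqref{growth}. By \eqref{eq} we conclude that
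\begin{equation}\label{load}
\Lambda_v(y)<b(yx)+\beta\qquad(y\in G).
\end{equation}

\smallskip
\emph{Step 2: the equilibrium at $x$ is unique.}
Let $v,v'$ be two equilibria, let $\Delta=|v-v'|$, and let $\theta(y)\in\{-1,0,1\}$ be the sign of $v(y)-v'(y)$. The function $\chi$ is nondecreasing with Lipschitz constant $L/\beta$, hence
\begin{equation}\label{lip}
\Delta(y)\le\frac L\beta\,\theta(y)\bigl(\Lambda_v(y)-\Lambda_{v'}(y)\bigr).
\end{equation}
When we pass from $v'$ to $v$, the weights $\exp(-T\varphi_g(\cdot))$ decrease at the sites with $\theta=1$ and do not decrease at the other sites. So the total mass which $h$ sends into $\{\theta=1\}$ does not increase. Likewise, the mass which it sends into $\{\theta=-1\}$ does not decrease. Therefore
\begin{equation}\label{subst}
\sum_{g\in K}\theta(gh)\bigl(F_v(g,h)-F_{v'}(g,h)\bigr)\le0\qquad(h\in G).
\end{equation}
Since the functions $\varphi_g$ are smooth, there is also a constant $c>0$ such that
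\begin{equation}\label{smooth}
|F_v(g,h)-F_{v'}(g,h)|\le c\sum_{k\in K}\Delta(kh)\qquad(g\in K,\ h\in G).
\end{equation}

Fix $y_0\in G$ and let $\rho_j=\sum_{y\in Q^jy_0}\Delta(y)$. For $j\ge1$, sum \eqref{lip} over $y\in Q^jy_0$ and group the terms on the right according to the sender $h$. If $Kh\subset Q^jy_0$, then the contribution of $h$ is nonpositive by \eqref{subst}. If $Kh$ meets $Q^jy_0$ without being contained in it, then $Kh\subset Q^{j+1}y_0\setminus Q^{j-1}y_0$, and we use \eqref{smooth}. With $c'=c|K|^2L/\beta$ this gives
\[
\rho_{j-1}\le\rho_j\le c'(\rho_{j+1}-\rho_{j-1}).
\]
Hence $\rho_{2j}\ge(1+1/c')^j\Delta(y_0)$ for all $j$. On the other hand $\rho_{2j}\le L|Q^{2j}|$ grows subexponentially. So $\Delta(y_0)=0$, and $v=v'$.

\smallskip
\emph{Step 3: the new flow.}
Denote the equilibrium at $x$ by $v_x$. The equations \eqref{eq} define a closed subset of $X\times[0,L]^G$. By Step 2 it is the graph of $x\mapsto v_x$, so this map is continuous. The function $y\mapsto v_x(yh)$ is an equilibrium at $hx$, so it equals $v_{hx}$. Thus $v_x(y)=p(yx)$, where $p(x)=v_x(e)$ is continuous. Define
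\[
f_1(g,x)=a(x)\,\frac{\exp\bigl(-T\varphi_g(p(gx))\bigr)}{\sum_{k\in K}\exp\bigl(-T\varphi_k(p(kx))\bigr)},\qquad f'=(f_1-\beta)^+ .
\]
Then $\out f_1=a$, and $\inn f_1<b+\beta$ by \eqref{load}. Consequently
\[
\out f'\ge a-|K|\beta\ge\out f-\delta,\qquad\inn f'\le(\inn f_1-\beta)^+\le b=\inn f .
\]

If $(g,x)$ is an edge of $\Gamma(f')$, then for every $k\in K$
\[
\beta<f_1(g,x)\le M\exp\bigl(-T\bigl[\varphi_g(p(gx))-\varphi_k(p(kx))\bigr]\bigr),
\]
so the expression in square brackets is less than $\kappa$, by \eqref{T}. Hence any two edges $(g,x)$ and $(k,x)$ with a common left end satisfy
\[
|\varphi_g(p(gx))-\varphi_k(p(kx))|<\kappa .
\]
Suppose that $\Gamma(f')$ has a cycle of length $2\ell\le R$, written as in \eqref{walk}, and put $s_i=p(g_ix_i)=p(k_ix_{i+1})$. The last inequality, applied at $x_{i+1}$, gives $|\varphi_{k_i}(s_i)-\varphi_{g_{i+1}}(s_{i+1})|<\kappa$ for every $i$. This contradicts Lemma \ref{mobius}.
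\end{proof}

\subsection{The main result}

\begin{thm}\label{main}
Let a countable group $G$ act on a compact Hausdorff space $X$. Assume that
\begin{enumerate}
\item[(a)] $G$ is subexponential, or
\item[(b)] $X$ is zero-dimensional and the action is amenable.
\end{enumerate}
If there is a flow with labels in $K$ from a closed set $\A$ to an open set $\B$, then $\A\preccurlyeq\B$, and the subequivalence can be realized by elements of $K$. In particular, the action admits comparison and is almost unperforated.
\end{thm}

\begin{proof}
In both cases the action is amenable, and it admits removal of cycles by Lemma \ref{key} or Lemma \ref{zero}. Let $f$ be the given flow. By compactness, $\out f\ge1+2\eps$ on $\A$ for some $\eps>0$. Take $R$ from Lemma \ref{round} for $K$ and $\eps$. Removing the cycles of length at most $R$, with $\delta=\eps$, we obtain a flow $f'$ with labels in $K$ such that $\out f'\ge1+\eps$ on $\A$ and $\inn f'\le\one_\B$. Lemma \ref{round} applied to $f'$ gives $\A\preccurlyeq\B$. The last assertion follows from Proposition \ref{exists}.
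\end{proof}

Together with Remark \ref{type}, this gives:

\begin{cor}
The clopen type semigroup of every amenable action of a countable group on a zero-dimensional compact Hausdorff space is almost unperforated. In particular, this holds for all zero-dimensional actions of countable amenable groups.
\end{cor}

\section{Minimal actions in finite dimension}\label{fd}

In this section $X$ is metrizable and the action is amenable. As in \cite{DZ,N}, we first move most of $\A$ into $\B$, and then absorb the rest using a weak form of comparison.

\begin{lem}\label{greedy}
Let $G$ be infinite, $\A$ closed and $\B$ open, and suppose that $\mu(\A)<\mu(\B)$ for all $\mu\in\M_G(X)$. For every $\gamma>0$ there are finitely many open sets $\U_g$ such that the sets $g\U_g$ are pairwise disjoint subsets of $\B$ and $\mu(\A\setminus\bigcup_g\U_g)<\gamma$ for all $\mu\in\M_G(X)$.
\end{lem}

\begin{proof}
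Take $\lambda,a,b$ from Lemma \ref{test}, and enumerate $G=\{g_1,g_2,\dots\}$. Starting with $a_0=\lambda a$ and $b_0=b$, define
\begin{gather*}
f(g_n,x)=\min\{a_{n-1}(x),b_{n-1}(g_nx)\},\\
a_n(x)=a_{n-1}(x)-f(g_n,x),\qquad b_n(y)=b_{n-1}(y)-f(g_n,g_n^{-1}y).
\end{gather*}
Let $f_n$ be the flow formed by the first $n$ labels. Then $\out f_n=a_0-a_n$ and $\inn f_n\le b$. For all $x$ and $i$ we have $a_i(x)=0$ or $b_i(g_ix)=0$, so one end of the edge $(g_i,x)$ meets no edge with a later label. Applying this to an edge with the earliest label in a cycle, we see that $\Gamma(f_n)$ has no cycles at all.

Let $a_\infty,b_\infty$ be the decreasing limits of $a_n,b_n$. Then $b_\infty$ vanishes on the invariant Borel set $\Y=G\{a_\infty>0\}$. If $\mu(\Y)>0$ for some $\mu\in\M_G(X)$, then the normalized restriction $\nu$ of $\mu$ to $\Y$ is invariant, and
\[
0\ge\int(b_\infty-a_\infty)\,d\nu=\int(b_0-a_0)\,d\nu>0,
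\]
which is absurd. So $\int a_n\,d\mu\to0$ for every $\mu\in\M_G(X)$, and the convergence is uniform by Dini's theorem. Let $\eps=(\lambda-1)/2$, and choose $n$ with $\int a_n\,d\mu<\eps\gamma$ for all $\mu$. Lemma \ref{round} applied to $f_n$ gives sets $\U_g$ which cover $\A\cap\{a_n\le\eps\}$, and $\mu\{a_n>\eps\}<\gamma$.
\end{proof}

We use two facts about separable metric spaces, see \cite[Section 1.5]{En}. First, a countable union of closed sets of dimension at most $q$ has dimension at most $q$. Second, if $\Y\subset X$ and $\dim\Y\le q$, where $q\ge0$, then $X$ has a base of open sets whose boundaries meet $\Y$ in sets of dimension at most $q-1$. Dimension $-1$ means that the set is empty.

\begin{lem}\label{dim}
Let $\A$ be closed with $\dim\A\le q$, and let $\B_0,\dots,\B_q$ be pairwise disjoint open sets. If there is a flow from $\A$ to each $\B_j$, then $\A\preccurlyeq\B_0\cup\dots\cup\B_q$.
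\end{lem}

\begin{proof}
We use induction on $q$, the case $q=-1$ being trivial. The set $\Y=G\A$ has dimension at most $q$. The sets $\W\subset X$ with $\dim(\partial\W\cap\Y)\le q-1$ form an invariant Boolean algebra $\mathfrak B$, which contains a base of the topology. Let $\hat X$ be its Stone space. Sending each ultrafilter to its limit defines a continuous equivariant map $\hat X\to X$, so the action on $\hat X$ is amenable.

Let $f$ be a flow from $\A$ to $\B_q$. Since $\mathfrak B$ contains a base, we can approximate $f$ uniformly from below by a nonnegative function $\tilde f$ such that each $\tilde f(g,\cdot)$ is constant on the members of a finite partition of $X$ into sets from $\mathfrak B$. We do it so closely that $\out\tilde f>1$ on $\A$. The sets $\{\out\tilde f>1\}\supset\A$ and $\{\inn\tilde f>0\}\subset\B_q$ belong to $\mathfrak B$, and $\tilde f$ defines a flow between the corresponding clopen subsets of $\hat X$. By Theorem \ref{main} (b), there are finitely many sets $\W_g\in\mathfrak B$ covering $\A$ such that the sets $g\W_g$ are pairwise disjoint subsets of $\B_q$.

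The closed set $\A'=\A\cap\bigcup_g\partial\W_g$ has dimension at most $q-1$, so $\A'\preccurlyeq\B_0\cup\dots\cup\B_{q-1}$ by the inductive hypothesis. The interiors of the sets $\W_g$ cover $\A\setminus\A'$. The two families of open sets together give the required subequivalence.
\end{proof}

\begin{thm}\label{finite}
Every minimal amenable action of a countable group on a finite-dimensional compact metrizable space admits comparison.
\end{thm}

\begin{proof}
If $X$ is finite, Theorem \ref{main} applies. Otherwise all orbits are infinite and $X$ has no isolated points. Let $q=\dim X$, let $\A$ be closed and $\B$ nonempty and open, and suppose that $\mu(\A)<\mu(\B)$ for all $\mu\in\M_G(X)$. By Lemma \ref{test} and compactness, the differences $\mu(\B)-\mu(\A)$ are bounded away from zero. Every point has closed neighborhoods with arbitrarily many disjoint translates. Hence there is a nonempty open set $\V$ with $\overline\V\subset\B$ and $\mu(\A)<\mu(\B\setminus\overline\V)$ for all $\mu$.

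Choose pairwise disjoint nonempty open sets $\B_0,\dots,\B_q\subset\V$. Finitely many translates of each of them cover $X$, so there is $\gamma>0$ with $\mu(\B_j)\ge\gamma$ for all $j$ and $\mu$. Apply Lemma \ref{greedy} to $\A$ and $\B\setminus\overline\V$, and let $\A'=\A\setminus\bigcup_g\U_g$. (If $\M_G(X)=\emptyset$, simply let $\A'=\A$.) By Proposition \ref{exists} (2), there is a flow from $\A'$ to each $\B_j$. So $\A'\preccurlyeq\V$ by Lemma \ref{dim}, and therefore $\A\preccurlyeq\B$.
\end{proof}

\section{Free actions and tilings}

In \cite{DZ}, comparison is used to produce dynamical tilings of free zero-dimensional actions. On general spaces the corresponding notion is Kerr's \emph{almost finiteness} \cite{K}. An action has the \emph{small boundary property} if the topology has a base of open sets whose boundaries are null for all invariant measures.

A free action of a countably infinite amenable group on a compact metrizable space is almost finite if and only if it has the small boundary property and admits comparison \cite[Theorem 6.1]{KS}. If such an action is almost finite and minimal, then its crossed product is $\mathcal Z$-stable \cite[Theorem 12.4]{K}. Theorem \ref{main} (a) thus yields:

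\begin{cor}
A free action of an infinite subexponential group $G$ on a compact metrizable space $X$ is almost finite if and only if it has the small boundary property. If it has this property and is minimal, then $C(X)\rtimes G$ is $\mathcal Z$-stable.
\end{cor}

For minimal actions of finitely generated groups of polynomial growth this is due to Naryshkin \cite{N}. For arbitrary amenable groups, almost finiteness is proved in \cite{GL} under the stronger \emph{topological} small boundary property.

We end with the problem which our results do not settle.

\begin{ques}
Does every amenable action of a countable group on a compact Hausdorff space admit comparison?
\end{ques}

Proposition \ref{exists} and Lemma \ref{round} hold in this generality, so removal of cycles would suffice for a positive answer. Our proof of Lemma \ref{key} uses subexponential growth twice, to keep the prices below their cap and to show that they are unique. We do not know how to replace either argument, even for the lamplighter group. A positive answer would have to use the fact that the labels are globally defined homeomorphisms, because comparison fails for some minimal amenable \'etale groupoids with infinite-dimensional unit space (an example of Keuppens and Martinez, described in the introduction of \cite{LMW}).

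\end{document}
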